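\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Deck}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Failure of switching reconstruction for oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C60, 05C20, 05C50}
\keywords{Oriented graph, switching reconstruction, Krawtchouk polynomial, skew adjacency matrix}

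\begin{abstract}
We show that for every $n$ divisible by four, there are two non-isomorphic connected oriented graphs on $n$ vertices with the same switching deck. This answers a question of Bondy and Mercier; the largest examples known before had eight vertices. The number of examples grows at least exponentially with $n$. For even $n$, we prove that Stanley's sufficient condition for reconstruction from $k$-vertex switchings is also necessary for oriented graphs. Finally, we locate the first coefficient of a natural determinant that cannot be reconstructed, and we show that the switching deck determines neither the Laplacian spectrum nor the number of spanning arborescences.
\end{abstract}

\maketitle

\section*{Introduction}

Let $D$ be a finite digraph on a set $V$ of $n$ vertices, without loops or parallel arcs. Two opposite arcs form a \emph{digon}, and $D$ is an \emph{oriented graph} if it has no digons. For $U\subseteq V$, the \emph{switching} $D_U$ is obtained by reversing every arc with exactly one end in $U$. The \emph{switching deck} of $D$ is the multiset of isomorphism classes of the $n$ digraphs $D_{\{v\}}$, and $D$ is \emph{switching reconstructible} if every digraph with the same deck is isomorphic to $D$. These notions go back to Stanley \cite{Stanley}, who studied undirected graphs, where switching exchanges edges and non-edges. He conjectured that all graphs with $n\neq4$ are switching reconstructible.

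Three earlier results are closest to ours: (a) Stanley's proof of his conjecture when $4\nmid n$ \cite{Stanley}; (b) the work of Bondy and Mercier \cite{BM}, who introduced the problem for digraphs, showed that $4\nmid n$ is still sufficient, and found non-reconstructible oriented graphs on four and eight vertices; (c) the theorem of McKay and Schweitzer \cite{MS} that exactly $44$ oriented graphs of maximum degree at most two are not reconstructible. The question left open in \cite{BM}, and taken up in \cite{MS}, is whether there is a non-reconstructible oriented graph on \emph{more than eight} vertices. To our knowledge none has been found until now. For further results in the undirected case, see \cite{KR,ER}.

Degrees, distances and connectedness always refer to the underlying undirected graph. The \emph{skew adjacency matrix} $S$ of $D$ has $S(u,v)=1=-S(v,u)$ if $u\to v$ is an arc that is not in a digon, and all its other entries are zero. We write $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree of $v$, and put $\Delta=\diag(d^+-d^-)$. If $A$ is the usual adjacency matrix, the \emph{Laplacian} is $L=\diag(d^+)-A$. A scalar stands for the corresponding multiple of the identity matrix.

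For $0\le k\le n$, the \emph{$k$-switching deck} $\Deck_k(D)$ is the multiset of isomorphism classes of the $D_U$ with $|U|=k$. It is governed by the Krawtchouk numbers $K_k(w)$, defined for $0\le w\le n$ by
\begin{equation}\label{kraw}
\sum_{k=0}^n K_k(w)\,y^k=(1-y)^w(1+y)^{n-w}.
\end{equation}
In particular $K_1(w)=n-2w$. We denote the Fibonacci numbers by $F_1=F_2=1,F_3=2,\dots$.

Our results are as follows.

\begin{introtheorem}\label{main}
Let $n$ be a positive integer.
\begin{enumerate}
\item[\textup{(i)}] If $4\mid n$, there are two non-isomorphic connected oriented graphs on $n$ vertices, of maximum degree at most $10$, with the same switching deck. They have the same $k$-switching deck for every odd $k$.
\item[\textup{(ii)}] If $n$ is even, then all oriented graphs on $n$ vertices are determined by their $k$-switching deck if and only if $K_k(w)\ne0$ for every even $w$ with $0\le w\le n$.
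\item[\textup{(iii)}] If $4\mid n$ and $n\ge8$, the number of isomorphism classes on $n$ vertices that are not switching reconstructible is
\begin{enumerate}
\item[\textup{(a)}] at least $2F_{n/4-1}$ among connected oriented graphs of maximum degree at most $12$;
\item[\textup{(b)}] at least $2^{1+n(n-4)/32}$ among all digraphs.
\end{enumerate}
\item[\textup{(iv)}] The switching deck determines the coefficient of $\mu^j$ in $\det(\lambda-S-\mu\Delta)$ for $j<n/4$. If $8\mid n$ and $n\ge16$, there are oriented graphs for which it does not determine the coefficient with $j=n/4$.
\item[\textup{(v)}] If $8\mid n$ and $n\ge16$, there are two oriented graphs on $n$ vertices with the same switching deck, but with different Laplacian spectra and different numbers of spanning arborescences.
\end{enumerate}
\end{introtheorem}

Together with (b) above, part (i) shows that all oriented graphs on $n$ vertices are switching reconstructible \emph{exactly} when $4\nmid n$. The ``if'' part of (ii) and the first half of (iv) follow from Stanley's Fourier argument, which we recall in Section \ref{Sfourier}.

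The method has a parallel in the edge reconstruction of the Ihara zeta function by Cornelissen and Kool \cite{CK}. The $2m$ rows of their operator come in pairs, and they attach one variable to each pair. Inclusion--exclusion over the pairs then recovers from the deck every coefficient of the characteristic polynomial above the middle degree (\cite{CK}, Theorem 1.2 and Lemma 1.3). The argument stops at the monomial that contains each of the $m$ variables once, and they need an identity of Bass to get past it. A similar monomial appears in our construction. We group $2m$ vertices into pairs and attach a sign to each pair. Inclusion--exclusion shows that the switching deck cannot see the product of all $m$ signs (Section \ref{Spairs}). We then build oriented graphs whose isomorphism type depends on that product and on nothing else (Sections \ref{Schains} and \ref{Sbridges}). As in \cite{CK}, Sections 3 and 4, the involution that exchanges the members of each pair controls the spectral theory. In our case it splits the determinant into a trivial factor and the determinant of a single cycle, which proves (iv) and (v) (Section \ref{Sdet}).

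Two of the ideas have earlier sources. That the even sign changes on $m$ pairs defeat reconstruction for abstract group actions is folklore; see \cite{ACKR} for that setting. Passing a parity along a sequence of gadgets is familiar from Cai, F\"urer and Immerman \cite{CFI}. The difficulty here is that no auxiliary vertices are available: every vertex has to lie in a pair whose switching changes the parity.

We do not settle Stanley's conjecture for undirected graphs, and Section \ref{Sundirected} explains why our examples have no direct undirected version. Their existence does show that a proof of the conjecture must use some property of graphs that oriented graphs lack. Two other \emph{open problems} are whether there are arbitrarily large non-reconstructible tournaments, and how far the degree bound in (i) can be lowered (Questions \ref{qdeg} and \ref{qtour}).

\section{Inclusion--exclusion over pairs}\label{Spairs}

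\begin{notation}
We write $[D]$ for the isomorphism class of $D$, and regard $\Deck_k(D)=\sum_{|U|=k}[D_U]$ as an element of the free abelian group on these classes. Note that $(D_U)_{U'}=D_{U\triangle U'}$, where $\triangle$ is the symmetric difference. Given disjoint two-element sets $P_1,\dots,P_m\subseteq V$, called \emph{pairs}, and $I\subseteq\{1,\dots,m\}$, we put $P_I=\bigcup_{i\in I}P_i$.
\end{notation}

\begin{lemma}\label{pairs}
Let $D$ be a digraph on $n$ vertices with $m\ge1$ disjoint pairs $P_1,\dots,P_m$, such that every vertex outside the pairs is isolated. Suppose there are digraphs $D^+$ and $D^-$ such that $D_{P_I}\cong D^+$ whenever $|I|$ is even, and $D_{P_I}\cong D^-$ whenever $|I|$ is odd. Then, for every $k$,
\begin{equation}\label{deckdiff}
\Deck_k(D^+)-\Deck_k(D^-)=K_k(m)\,\bigl([D^+]-[D^-]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Isomorphic digraphs have equal decks, so
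\[
2^{m-1}\bigl(\Deck_k(D^+)-\Deck_k(D^-)\bigr)=\sum_I(-1)^{|I|}\Deck_k(D_{P_I})=\sum_{I}\sum_{|U|=k}(-1)^{|I|}\,[D_{P_I\triangle U}].
\]
Consider first the terms in which $U$ meets some pair in exactly one vertex, and let $P_i$ be the first such pair. The map $(I,U)\mapsto(I\triangle\{i\},U\triangle P_i)$ is an involution on these terms. It preserves $|U|$ and $P_I\triangle U$, and it changes the sign. So these terms cancel.

Every other $U$ consists of $j$ pairs and $k-2j$ isolated vertices, for some $j$. Switching at an isolated vertex has no effect, so the sum over $I$ for such a set $U$ equals $(-1)^j2^{m-1}([D^+]-[D^-])$. Finally,
\[
\sum_j(-1)^j\binom mj\binom{n-2m}{k-2j}
\]
is the coefficient of $y^k$ in $(1-y^2)^m(1+y)^{n-2m}$, which is $K_k(m)$ by (\ref{kraw}).
\end{proof}

If there are no isolated vertices, then $n=2m$ and the generating function is $(1-y^2)^m$. In that case $D^+$ and $D^-$ have the same $k$-switching deck for all odd $k$.

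\section{Chains and non-reconstructible oriented graphs}\label{Schains}

\begin{definition}\label{defchain}
A \emph{layer} is a set of vertices, each of which carries a label $(h(v),p(v))\in\{\pm1\}^2$. A layer is \emph{full} if it has four vertices with four different labels. Given disjoint layers $V_0,\dots,V_{t+1}$ and signs $\eps_0,\dots,\eps_t$, we define an oriented graph on their union by
\begin{equation}\label{rule}
S(u,v)=\begin{cases}
\tfrac12\bigl(h(u)-h(v)\bigr)&\text{if }u,v\in V_i,\\[2pt]
\eps_i\,p(u)\,h(v)\,p(v)&\text{if }u\in V_i,\ v\in V_{i+1},
\end{cases}
\end{equation}
with $S$ skew-symmetric and with no arcs between non-consecutive layers. The result is a \emph{chain} of length $t\ge0$ if
\begin{enumerate}
\item $V_0$ has two vertices, both labelled $(1,1)$;
\item $V_1,\dots,V_t$ are full;
\item $V_{t+1}$ has two vertices, labelled $(1,1)$ and $(-1,1)$.
\end{enumerate}
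The \emph{sign} of the chain is $\sigma=\eps_0\cdots\eps_t$. Its \emph{pairs} are $V_0$, $V_{t+1}$, and the two sets $\{h=1\}$ and $\{h=-1\}$ in each full layer.
\end{definition}

A chain of length $t$ is connected, has maximum degree at most $10$, and has $4t+4$ vertices, which are partitioned into $2t+2$ pairs. The labels only serve to describe the arcs; isomorphisms need not respect them.

\begin{lemma}\label{flip}
Switching a chain at one of its pairs gives a chain with the same layers, the same pairs and the opposite sign.
\end{lemma}

\begin{proof}
Switching at $V_0$ negates $\eps_0$, and switching at $V_{t+1}$ negates $\eps_t$; nothing else changes.

Now switch at the pair $\{h=-\eta\}$ of a full layer $V_i$, where $\eta=\pm1$. This multiplies the row and the column of each $v\in V_i$ by $\eta h(v)$. Give the vertices of $V_i$ the new labels
\begin{equation}\label{relabel}
h'=-h,\qquad p'=\eta hp.
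\end{equation}
The layer is again full and has the same pairs. The four arcs inside $V_i$ have been reversed, in agreement with $h'=-h$. For $u\in V_i$ and $v\in V_{i+1}$, the new entry is
\[
\eta h(u)\cdot\eps_i\,p(u)h(v)p(v)=\eps_i\,p'(u)h(v)p(v).
\]
For $u\in V_{i-1}$ and $v\in V_i$, since $h'p'=-\eta p$, the new entry is
\[
\eps_{i-1}\,p(u)h(v)p(v)\cdot\eta h(v)=-\eps_{i-1}\,p(u)h'(v)p'(v).
\]
So (\ref{rule}) holds for the new labels, with $\eps_{i-1}$ negated and all other signs unchanged.
\end{proof}

\begin{lemma}\label{iso}
Two chains of the same length are isomorphic if and only if they have the same sign. Every isomorphism maps each layer to the layer with the same index.
\end{lemma}

\begin{proof}
Replacing $p$ by $-p$ on a full layer $V_i$, and negating both $\eps_{i-1}$ and $\eps_i$, does not change any arc. We may therefore assume that $\eps_0=\dots=\eps_{t-1}=1$ and $\eps_t=\sigma$. For two chains of the same sign, a bijection that preserves layers and labels is then an isomorphism.

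Conversely, we read off the layers and the sign from the oriented graph. If $t=0$, the vertices of $V_0$ have degree $2$ and the others have degree $3$. If $t\ge1$, the vertices of $V_0$ have degree $4$, those of $V_{t+1}$ have degree $5$, and all others have degree at least $6$. So $V_0$ is the set of vertices of minimum degree, and $V_i$ is the set of vertices at distance $i$ from $V_0$. For $v\in V_i$ with $i\ge1$, we have $h(v)=1$ exactly when $v$ is the tail of an arc inside $V_i$. Finally, for any choice of vertices $v_i\in V_i$,
\begin{equation}\label{walk}
\prod_{i=0}^tS(v_i,v_{i+1})\,h(v_{i+1})=\prod_{i=0}^t\eps_i\,p(v_i)p(v_{i+1})=\sigma\,p(v_0)p(v_{t+1})=\sigma. \qedhere
\end{equation}
\end{proof}

\begin{theorem}[Theorem \ref{main}(i)]\label{tchain}
Let $D^+$ and $D^-$ be chains of length $t\ge0$ and of sign $+1$ and $-1$. Then $D^+\not\cong D^-$, but $\Deck_k(D^+)=\Deck_k(D^-)$ for every odd $k$.
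\end{theorem}

\begin{proof}
The first claim is part of Lemma \ref{iso}. By Lemma \ref{flip} and induction, switching $D^+$ at $j$ of its pairs gives a chain of sign $(-1)^j$. By Lemma \ref{iso}, this chain is isomorphic to $D^+$ for even $j$ and to $D^-$ for odd $j$. Now apply Lemma \ref{pairs} with $n=2m$.
\end{proof}

\begin{example}
Here is the case $n=12$. The layers are $\{x,y\}$, $\{a,b,c,d\}$, $\{a',b',c',d'\}$ and $\{u,v\}$. Writing $ab\to cd$ for all four arcs from $\{a,b\}$ to $\{c,d\}$, the arcs of $D^+$ are
\begin{gather*}
ab\to cd,\qquad a'b'\to c'd',\qquad u\to v,\qquad bc\to xy\to ad,\\
ac\to a'd'\to bd\to b'c'\to ac,\qquad a'c'\to u\to b'd'\to v\to a'c'.
\end{gather*}
To obtain $D^-$, replace $bc\to xy\to ad$ by $ad\to xy\to bc$.
\end{example}

\begin{question}\label{qdeg}
What is the least $d$ for which infinitely many connected oriented graphs of maximum degree at most $d$ are not switching reconstructible? By \cite{MS} and Theorem \ref{tchain}, $3\le d\le10$.
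\end{question}

\section{An argument of Stanley and reconstruction from $k$-switchings}\label{Sfourier}

\begin{notation}
For $z\in\{\pm1\}^V$, let $D_z$ be the switching of $D$ at $\{v\colon z_v=-1\}$. Its skew adjacency matrix is $ZSZ$, where $Z=\diag(z)$. If $\Phi$ is a real-valued isomorphism invariant of digraphs, there is a unique expansion
\begin{equation}\label{fourier}
\Phi(D_z)=\sum_{X\subseteq V}c_X\,z^X,\qquad z^X=\prod_{v\in X}z_v.
\end{equation}
Since $D_z=D_{-z}$, we have $c_X=0$ whenever $|X|$ is odd.
\end{notation}

The next proposition is the argument of \cite{Stanley}, in the form in which we need it.

\begin{proposition}\label{stanley}
Suppose that $c_X=0$ in \textup{(\ref{fourier})} whenever $K_k(|X|)=0$. Then $\Phi(D')=\Phi(D)$ for every digraph $D'$ with $\Deck_k(D')=\Deck_k(D)$.
\end{proposition}

\begin{proof}
For an invariant $\Psi$, define a new invariant $T\Psi$ by $(T\Psi)(E)=\sum_{|U|=k}\Psi(E_U)$. It depends only on $\Deck_k(E)$. In the expansion (\ref{fourier}), the operator $T$ multiplies the coefficient of $z^X$ by
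\[
\sum_{|U|=k}(-1)^{|U\cap X|}=K_k(|X|).
\]
Choose a real polynomial $g$ with $g(0)=0$ that takes the value $1$ at all non-zero numbers $K_k(w)$. By the hypothesis, $g(T)\Phi$ agrees with $\Phi$ on all switchings of $D$. Since $g(0)=0$, it has the form $T\Psi$, so it takes the same value at $D$ and $D'$. Finally, $D'$ is isomorphic to a switching of $D$, because the two decks have a member in common.
\end{proof}

\begin{theorem}[Theorem \ref{main}(ii)]
Let $n$ be even. All oriented graphs on $n$ vertices are determined by their $k$-switching deck if and only if $K_k(w)\ne0$ for all even $w$ with $0\le w\le n$.
\end{theorem}

\begin{proof}
If there is no even zero, apply Proposition \ref{stanley} to the indicator function of the isomorphism class of $D$.

Suppose that $K_k(w)=0$ with $w$ even. Replacing $y$ by $-y$ in (\ref{kraw}) gives $K_k(n-w)=(-1)^kK_k(w)$. Since $n-w$ is also even, we may assume that $w\le n/2$. As $K_k(0)=\binom nk\neq0$, we can write $w=2t+2$ with $t\ge0$. Add $n-2w$ isolated vertices to each of the two chains of length $t$. The resulting oriented graphs are not isomorphic. They satisfy the hypothesis of Lemma \ref{pairs} with $m=w$, so their $k$-switching decks are equal.
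\end{proof}

\begin{remark}
For odd $n$, the same proof gives reconstructibility if $K_k$ has no even zero, and non-reconstructibility if it has an even zero below $n/2$. It does not decide the case in which all even zeros exceed $n/2$.
\end{remark}

\section{Bridges and the number of examples}\label{Sbridges}

Inside a full layer, four arcs run from one pair to the other. All that matters about them is that they have a direction which is reversed by switching at either pair. Longer structures have the same property.

\begin{definition}
Let $P$ and $Q$ be disjoint two-element sets and $\ell\ge0$. A \emph{bridge} of length $\ell$ from $P$ to $Q$ is an oriented graph given by (\ref{rule}) on layers $P,X_1,\dots,X_{2\ell},Q$, where the $X_i$ are full and all vertices of $P$ and $Q$ are labelled $(1,1)$. Its sign is the product of its $2\ell+1$ signs $\eps_i$. Its pairs are $P$, $Q$ and the pairs of the full layers.
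\end{definition}

A positive bridge of length $0$ consists of the four arcs from $P$ to $Q$.

\begin{lemma}\label{bridge}
Bridges have the following properties.
\begin{enumerate}
\item[\textup{(a)}] Switching a bridge at one of its pairs gives a bridge with the same pairs and the opposite sign.
\item[\textup{(b)}] Two bridges of the same length from $P$ to $Q$ are isomorphic by a map that fixes $P\cup Q$ pointwise if they have the same sign. The sign is determined by the oriented graph and the ordered pair $(P,Q)$.
\item[\textup{(c)}] A bridge of sign $\sigma$ from $P$ to $Q$ is a bridge of sign $-\sigma$ from $Q$ to $P$, with the same pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the computation of Lemma \ref{flip}. For (b), normalize the signs $\eps_i$ as in Lemma \ref{iso}. The layers are the distance classes from $P$, and the sign is given by (\ref{walk}).

For (c), replace the label $p$ by $\tilde p=hp$, so that $h\tilde p=p$. This does not change the labels on $P$ and $Q$, and full layers stay full. If $v$ is in the layer following that of $u$, then
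\[
S(v,u)=-\eps_i\,h(v)p(v)\,p(u)=-\eps_i\,\tilde p(v)\,h(u)\,\tilde p(u).
\]
So (\ref{rule}) holds for the layers in reverse order, with all $\eps_i$ negated. Their number $2\ell+1$ is odd.
\end{proof}

\begin{theorem}[Theorem \ref{main}(iii)(a)]
If $4\mid n$ and $n\ge8$, then at least $2F_{n/4-1}$ connected oriented graphs on $n$ vertices of maximum degree at most $12$ are not switching reconstructible.
\end{theorem}

\begin{proof}
Take a chain of length $t\ge1$ and integers $\ell_1,\dots,\ell_t\ge0$. In each full layer $V_i$, replace the four inner arcs by a positive bridge of length $\ell_i$ from $\{h=1\}$ to $\{h=-1\}$, whose other vertices are new. From now on, $h$ and $p$ denote the labels of the original chain. We call the result an \emph{extended chain} of type $(\ell_1,\dots,\ell_t)$, and give it the sign of the original chain. It is connected and has maximum degree at most $12$. Its vertices are partitioned into $V_0$, $V_{t+1}$ and the pairs of the bridges.

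Switching at any of these pairs changes the sign and preserves the type and the pairs. This is clear for $V_0$ and $V_{t+1}$. By Lemma \ref{bridge}(a) and (c), switching at a pair of the $i$-th bridge turns it into a positive bridge from $\{h=-1\}$ to $\{h=1\}$. If the pair lies in $V_i$, we relabel $V_i$ by (\ref{relabel}) as before. If it does not, the arcs between the layers $V_j$ are unchanged, and we relabel $V_i$ by $h'=-h$, $p'=p$. In both cases $\eps_{i-1}$ is negated and the other signs stay the same.

Two extended chains of the same type and sign are isomorphic, by the normalization in Lemma \ref{iso} and by Lemma \ref{bridge}(b). So Lemma \ref{pairs} shows that the two extended chains of a given type have the same switching deck.

Next, the type and the sign are isomorphism invariants. The sets $V_0$ and $V_{t+1}$ consist of the vertices of degree $4$ and $5$, respectively, and they are at distance $t+1$. The layer $V_i$ consists of the vertices at distance $i$ from $V_0$ and $t+1-i$ from $V_{t+1}$. The $i$-th bridge is induced by $V_i$ together with the adjacent component, if any, of the complement of $\bigcup_jV_j$. This determines $\ell_i$. Two vertices of $V_i$ lie in the same pair exactly when they have the same neighbours. By Lemma \ref{bridge}(b) and (c), the bridge is positive when read from exactly one of these two pairs, and this determines $h$ on $V_i$. On $V_{t+1}$, the inner arc determines $h$. The sign is now given by (\ref{walk}).

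An extended chain has $4+4\sum_i(2\ell_i+1)$ vertices. So the types on $n$ vertices correspond to the compositions of $n/4-1$ into odd parts, of which there are $F_{n/4-1}$.
\end{proof}

\begin{theorem}[Theorem \ref{main}(iii)(b)]
If $4\mid n$, then at least $2^{1+n(n-4)/32}$ digraphs on $n$ vertices are not switching reconstructible.
\end{theorem}

\begin{proof}
Take the two chains of length $t=n/4-1$. Choose a set of index pairs $\{i,j\}$ with $|i-j|\ge2$, and for each of them, join every vertex of $V_i$ to every vertex of $V_j$ by a digon. Switching does not affect digons, and the isomorphisms of Lemma \ref{iso} preserve the layers. So Lemma \ref{pairs} still applies, and the two digraphs have the same deck. An isomorphism preserves the arcs that are not in digons, hence the layers and the sign, and hence also the chosen set. The number of available index pairs is $t(t+1)/2=n(n-4)/32$.
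\end{proof}

\section{The skew adjacency operator of a ring}\label{Sdet}

\begin{definition}
Let $t\ge4$ be even. A \emph{ring} of length $t$ is the oriented graph given by (\ref{rule}) on full layers $V_i$ and signs $\eps_i$ indexed by $i\in\Z/t\Z$. Its sign is $\sigma=\prod_i\eps_i$.
\end{definition}

A ring has $n=4t$ vertices, all of degree $10$. The proof of Lemma \ref{flip} shows that switching at a pair changes the sign. The normalization in Lemma \ref{iso} shows that rings of the same length and sign are isomorphic. By Lemma \ref{pairs}, \emph{the rings $R^+$ and $R^-$ of length $t$ and sign $\pm1$ have the same switching deck.}

\begin{notation}
Let $J$ be the involution of $\R^V$ that exchanges the two vertices of each pair, and let $W_+$ and $W_-$ be its eigenspaces for the eigenvalues $1$ and $-1$. Write $e_i,h_i,p_i,r_i$ for the functions $1,h,p,hp$ on $V_i$, extended by zero. These vectors are mutually orthogonal and have squared length $4$. The $e_i$ and $h_i$ span $W_+$, and the $p_i$ and $r_i$ span $W_-$.
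\end{notation}

\begin{proposition}\label{split}
For a ring, the operators $S$ and $\Delta$ preserve $W_+$ and $W_-$. For scalars $\alpha,\beta$ we have
\begin{align*}
\det\bigl(\lambda-\alpha S-\beta\Delta\mid W_+\bigr)&=(\lambda^2+4\alpha^2-4\beta^2)^t,\\
\det\bigl(\lambda-\alpha S-\beta\Delta\mid W_-\bigr)&=M(\lambda,\alpha,\beta)-2\sigma\,(8\alpha\beta)^t,
\end{align*}
where the polynomial $M$ depends only on $t$.
\end{proposition}

\begin{proof}
Rule (\ref{rule}) says that
\[
S=\sum_i\tfrac12\bigl(h_ie_i^\intercal-e_ih_i^\intercal\bigr)+\sum_i\eps_i\bigl(p_ir_{i+1}^\intercal-r_{i+1}p_i^\intercal\bigr).
\]
The row sums of $S$ are the numbers $2h(v)$, so $\Delta$ is multiplication by $2h$. Therefore
\begin{align*}
Se_i&=2h_i,& Sh_i&=-2e_i,& Sp_i&=-4\eps_ir_{i+1},& Sr_{i+1}&=4\eps_ip_i,\\
\Delta e_i&=2h_i,&\Delta h_i&=2e_i,&\Delta p_i&=2r_i,&\Delta r_i&=2p_i.
\end{align*}
This gives the invariance and the first formula.

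In the basis $r_1,p_1,r_2,p_2,\dots,r_t,p_t$ of $W_-$, the matrix of $\alpha S+\beta\Delta$ is supported on the edges of a cycle of length $2t$. Expand the determinant over permutations. The terms that come from involutions contain the $\eps_i$ only through their squares; call their sum $M$. The only other non-zero terms come from the two rotations of the cycle by one step. These are odd permutations, and they contribute $-\sigma(-8\alpha\beta)^t$ and $-\sigma(8\alpha\beta)^t$. Since $t$ is even, the second formula follows.
\end{proof}

\begin{theorem}[Theorem \ref{main}(iv)]
Put $B_D(\lambda,\mu)=\det(\lambda-S-\mu\Delta)$. For every digraph $D$ on $n$ vertices and every $j<n/4$, the switching deck determines the coefficient of $\mu^j$ in $B_D$. For the rings of length $t=n/4$, the coefficients of $\mu^{n/4}$ in $B_{R^+}$ and $B_{R^-}$ are different.
\end{theorem}

\begin{proof}
The matrix $\Delta_z$ belonging to $D_z$ is diagonal, with entries $z_v\sum_uS(v,u)z_u$. Conjugation by $Z$ gives $B_{D_z}=\det(\lambda-S-\mu\Delta_z)$. So the coefficient of $\lambda^i\mu^j$ has degree at most $2j$ in $z$. Since $K_1(w)$ vanishes only for $w=n/2$, Proposition \ref{stanley} applies when $2j<n/2$.

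For the rings, Proposition \ref{split} gives
\[
B_{R^+}-B_{R^-}=-4\,(8\mu)^t\,(\lambda^2+4-4\mu^2)^t,
\]
in which $\mu^t$ has a non-zero coefficient.
\end{proof}

A \emph{spanning arborescence} is a spanning tree all of whose arcs point towards a root, which may be any vertex. By the matrix-tree theorem for digraphs \cite{Tutte}, their number is the coefficient of $\lambda$ in $\det(\lambda+L)$.

\begin{theorem}[Theorem \ref{main}(v)]
The rings $R^+$ and $R^-$ of length $t$ have different Laplacian spectra and different numbers of spanning arborescences.
\end{theorem}

\begin{proof}
Let $N$ be the adjacency matrix of the underlying graph, which is the same for both rings. Then $A=\frac12(N+S)$ and $\diag(d^+)=5+\frac12\Delta$, so that
\[
L=5+\tfrac12(\Delta-S-N).
\]
The two vertices of a pair have the same neighbours. Hence $N$ vanishes on $W_-$ and, being symmetric, preserves $W_+$. The polynomial $g(\lambda)=\det(\lambda+L\mid W_+)$ is thus the same for both rings. Proposition \ref{split} with $\alpha=-\beta=\frac12$ gives
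\[
\det(\lambda+L_{R^+})-\det(\lambda+L_{R^-})=-2^{t+2}g(\lambda)\neq0.
\]
It remains to show that $g'(0)\ne0$. The all-ones vector lies in $W_+$ and is killed by $L$, so $g(0)=0$. The number of spanning arborescences is therefore $g'(0)\det(L\mid W_-)$. The arcs between two consecutive layers form a connected digraph with all in-degrees and out-degrees equal to $2$, and such a digraph is strongly connected. So a ring is strongly connected and has a spanning arborescence. Hence $g'(0)\neq0$.
\end{proof}

\section{Comparison with undirected graphs}\label{Sundirected}

The \emph{Seidel matrix} $S$ of a graph $G$ has zero diagonal, entry $-1$ at edges and entry $1$ at non-edges. Switching again replaces $S$ by $ZSZ$. Since $S$ is now symmetric, counting dimensions of spaces of walks restricts the situation of Lemma \ref{pairs} severely.

\begin{proposition}\label{planes}
Let the vertices of a graph $G$ be partitioned into $m\ge3$ pairs $P_i$, with indicator vectors $w_i$. Suppose that $G_{P_I}\cong G_{P_{I'}}$ if and only if $|I|\equiv|I'|\pmod2$. Then $w_i^\intercal S^jw_l=0$ for all $j\ge0$ and $i\ne l$, and $\R^V$ is the orthogonal direct sum of the $m$ planes $\langle w_i,Sw_i\rangle$, each of which is $S$-invariant.
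\end{proposition}

\begin{proof}
For $z=\sum_i\xi_iw_i$ with $\xi_i=\pm1$, the number $z^\intercal S^jz$ is the sum of the entries of $(ZSZ)^j$. It is an isomorphism invariant of $G_z$, so it is a function of $\xi_1\cdots\xi_m$. It also has degree at most $2<m$ in the $\xi_i$, so it is constant. Hence the coefficient $2w_i^\intercal S^jw_l$ of $\xi_i\xi_l$ vanishes. It follows that the spaces $U_i=\langle w_i,Sw_i,S^2w_i,\dots\rangle$ are mutually orthogonal.

If $\dim U_i=1$, then every vertex outside $P_i$ is adjacent to exactly one vertex of $P_i$. Switching at $P_i$ then has the same effect as exchanging its two vertices, which contradicts the hypothesis. So each of the $m$ spaces has dimension at least $2$, and equality holds because $\dim\R^V=2m$.
\end{proof}

For a skew-symmetric matrix, the coefficient of $\xi_i\xi_l$ is $w_i^\intercal S^jw_l+w_l^\intercal S^jw_i$, which vanishes automatically when $j$ is odd. This is what permits the four arcs inside a full layer, for which $w_i^\intercal Sw_l=\pm4$. By Proposition \ref{planes}, they have no undirected counterpart.

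The oriented graphs constructed above have bounded degree, and we do not know whether the opposite extreme can occur.

\begin{question}\label{qtour}
Are all sufficiently large tournaments switching reconstructible?
\end{question}

\end{document}
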